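\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\hAb}{\widehat{\mathbf{Ab}}}
\newcommand{\Nat}{\mathbf{Nat}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
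\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{On the higher functoriality of cohomology of categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift Muro's $2$-functor structure on the Baues-Wirsching complex to a strict dg functor, which acts on homotopies of all orders. Among the enlargements of his $2$-category by functors between factorization categories, we determine those on which the complex is strictly functorial: exactly two are maximal. On every enlargement there is a homotopy coherent extension, unique up to a contractible choice. We also compute three Dwyer-Kan localizations of the category of natural systems, and deduce that the (co)localization theorems are equivalent to coherent functoriality.
\end{abstract}
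\maketitle

\section{Introduction}

A natural system on a small category $\C{C}$ is a functor $D$ from the factorization category $\F\C{C}$ to abelian groups. Baues and Wirsching \cite{BW} attached to it a cochain complex $F^*(\C{C},D)$, functorial on a category $\Nat$ of pairs $(\C{C},D)$, and identified its cohomology with the derived limits of $D$.

Muro \cite{Mur} observed that a natural transformation $\alpha$ induces a functor $\F(\alpha)$ between factorization categories. He used these functors to build a $2$-category $\Nat_\F$, and his main theorem \cite[Theorem 5.1]{Mur} extends $F^*$ to a $2$-functor on it. The $2$-morphisms of the target are homotopies modulo higher homotopies. From this he deduced localization and colocalization theorems. Pirashvili and Redondo \cite[Proposition 2.3]{PR} later extended the localization theorem to arbitrary adjunctions, and G\'alvez-Carrillo, Neumann and Tonks \cite{GNT} treated more general coefficients as well as homology.

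Muro's theorem suggests three questions: whether the higher homotopies can be retained, how far the source $2$-category can be enlarged, and whether the extension is unique. We answer all three. Let $\K$ be any class of functors between factorization categories which is closed under composition and contains the functors $\F(\alpha)$. It defines a $2$-category $\Nat_\K\supset\Nat_\F$. Let $\cS$ and $\cT$ be the classes of functors preserving the morphisms of the form $(1,k)$ and $(h,1)$, respectively. Each is strictly larger than Muro's class, which is their intersection.
\begin{itemize}
\item $F^*$ extends to a strict dg functor on $\Nat_\K$ if and only if $\K\subset\cS$ or $\K\subset\cT$. The extension to $\Nat_\cS$ is given by a closed formula and lifts Muro's $2$-functor. For any other $\K$, not even $F^0$ extends to an ordinary functor (Theorem \ref{strict}).

\smallskip

\item For every $\K$, including the class of all functors, the space of homotopy coherent extensions of $F^*$ from $\Nat$ to $\Nat_\K$ is contractible (Theorem \ref{coherent}).
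\end{itemize}
The existence of some coherent extension is to be expected from the description by derived limits. The content of the second statement is uniqueness.

Uniqueness rests on universal properties. As an $\infty$-category, $\Nat_\F$ is obtained from $\Nat$ by inverting the morphisms in Muro's localization theorem, or those in his colocalization theorem (Theorem \ref{loc1}). Inverting the pullbacks along all Dwyer-Kan localizations gives the free completion of $\Ab$ under homotopy limits (Theorem \ref{loc2}), and this leads to axioms for $F^*$ (Proposition \ref{axioms}). Inverting all cohomology isomorphisms gives the non-negative part of the derived category of $\Z$ (Theorem \ref{loc3}).

For ordinary diagrams in place of natural systems, presentations of free (co)completions as localizations are due to H\"ormann \cite{Hor} and Macpherson \cite{Mac}, following Grothendieck and Cisinski \cite{Cis}. These are the closest precedents of Theorem \ref{loc2}. Their weak equivalences are described by closure conditions modelled on Quillen's Theorem A, whereas here it suffices to invert one explicit class. The proof of Theorem \ref{loc1} adapts an argument of Dwyer and Kan \cite{DK}, see also \cite[\S1.4]{Hin}. Other borrowed techniques are credited where they are used.

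\section{Notation and conventions}

The following symbols are used throughout.

\medskip

\begin{center}
\begin{tabular}{|c|l|}
\hline \textit{symbols} & \textit{meaning}\\
\hline\hline $\C{B},\C{C},\C{J}$ & small categories.\\
\hline $\Phi,\Psi$ & functors between factorization categories.\\
\hline $\sX,\sY,\sZ$ & categories with a natural system; $\sX=(\C{C},D)$, $\sY=(\C{B},E)$.\\
\hline $[n]$, $I_n$ & the category $0\to\cdots\to n$, and its opposite.\\
\hline $|\sigma|$ & the composite $\sigma(n\to0)$ of a functor $\sigma\colon I_n\to\C{C}$.\\
\hline $N$, $\Delta/K$ & the nerve, and the category of simplices of a simplicial set $K$.\\
\hline $T/A$ & the comma category of pairs $(j,\,T(j)\to A)$.\\
\hline $\C{Spc}$ & the $\infty$-category of spaces.\\
\hline
\end{tabular}
\end{center}

\medskip

Large categories are regarded as small in a larger universe. A $2$-category gives a simplicial category by taking nerves of morphism categories. A simplicial category presents an $\infty$-category. It also gives a dg category, whose morphisms are the unnormalized integral chains on the mapping spaces and whose composition $y\cdot x$ is induced by the shuffle product. This is how we understand $\infty$-functors and dg functors on a $2$-category.

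Cochain complexes of abelian groups form a dg category $\C{Cochain}_{\mathrm{dg}}$, in which a map $h$ lowering degrees by $n$ has boundary $dh-(-1)^nhd$. Its truncation $\C{Cochain}_2$ is the $2$-category of complexes, cochain maps, and homotopies modulo boundaries. Its dg nerve $\C{Cochain}_\infty$ is a stable $\infty$-category whose equivalences are the cochain homotopy equivalences, and in which degreewise split short exact sequences are fibre sequences \cite[\S\S1.3.1--1.3.2]{HA}. It has products, hence all small limits.

A functor $\pi\colon\mathcal M\to\mathcal N$ is a \emph{Dwyer-Kan localization} at a class $W$ if, for every $\infty$-category $\V$, the functor $\pi^*\colon\Fun(\mathcal N,\V)\to\Fun(\mathcal M,\V)$ is fully faithful and its essential image consists of the functors inverting $W$. The following standard facts are needed only in Sections 6 and 7.

\begin{itemize}
\item[(2.A)] A map of Grothendieck opfibrations over a fixed base which preserves cocartesian arrows and is a Dwyer-Kan localization on each fibre is a Dwyer-Kan localization. In particular so is an opfibration, or dually a fibration, with weakly contractible fibres. See \cite[Proposition 2.1.4]{Hin}.

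\item[(2.B)] Functors in opposite directions which preserve weak equivalences, and whose composites are joined to the identities by zigzags of natural weak equivalences, induce equivalences of Dwyer-Kan localizations.

\item[(2.C)] The last vertex map $N(\Delta/K)\to K$ is a natural weak equivalence \cite[Theorem 18.9.3]{Hir}.

\item[(2.D)] For small $\C{A}$, the Dwyer-Kan localization of $\Fun(\C{A},\C{sSet})$ at the objectwise weak equivalences is $\Fun(\C{A},\C{Spc})$ \cite[4.2.4.4]{HTT}, \cite[1.3.4.20]{HA}.

\item[(2.E)] Let $\hAb$ be the opposite of the closure of the representable functors under small colimits in $\Fun(\Ab,\C{Spc})$. It contains $\Ab$ as a full subcategory. If $\V$ has small limits, restriction is an equivalence from limit-preserving functors $\hAb\to\V$ to $\Fun(\Ab,\V)$, with inverse given by right Kan extension \cite[\S\S5.1.5, 5.3.6]{HTT}, \cite{Rez}.
\end{itemize}

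\section{Functors between factorization categories}

The objects of $\F\C{C}$ are the morphisms of $\C{C}$. A morphism $(h,k)\colon f\to g$ is a factorization $g=kfh$, and $(h',k')(h,k)=(hh',k'k)$. The two components define functors
$$\src\colon\F\C{C}\to\C{C}^\op,\qquad\tgt\colon\F\C{C}\to\C{C}.$$
A natural transformation $\alpha\colon\varphi\Rightarrow\psi$ between functors $\C{B}\to\C{C}$ induces $\F(\alpha)\colon\F\C{B}\to\F\C{C}$, with
$$\F(\alpha)(f)=\alpha_Y\varphi(f)\quad\text{for }f\colon X\to Y,\qquad\F(\alpha)(h,k)=(\varphi(h),\psi(k)).$$
We write $\F(\varphi)=\F(1_\varphi)$. A factorization $\beta=\gamma\alpha\varepsilon$ induces $\F(\varepsilon,\gamma)\colon\F(\alpha)\Rightarrow\F(\beta)$, whose component at $f$ is $(\varepsilon_X,\gamma_Y)$; see \cite[Proposition 3.2]{Mur}.

\begin{defn}
A morphism of $\F\C{C}$ is \emph{source-fixing} if it has the form $(1,k)$, and \emph{target-fixing} if it has the form $(h,1)$. A natural transformation is source-fixing if its components are. We write $\cS$ (resp.\ $\cT$) for the class of functors $\F\C{B}\to\F\C{C}$ preserving source-fixing (resp.\ target-fixing) morphisms, and $\F$ for the class of functors $\F(\alpha)$. A class $\K$ of functors between factorization categories is \emph{admissible} if it contains $\F$ and is closed under composition. The categories $\C{B}$ and $\C{C}$ are always part of the data of such a functor.
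\end{defn}

\begin{lem}\label{factor}
A functor $G\colon\F\C{B}\to\C{E}$ sending source-fixing morphisms to identities factors uniquely through $\src$, and so does a natural transformation between two such functors. Moreover $\cS\cap\cT=\F$, the functor $\F(\alpha)$ determines $\alpha$, and each transformation $\F(\alpha)\Rightarrow\F(\beta)$ is $\F(\varepsilon,\gamma)$ for a unique factorization $\beta=\gamma\alpha\varepsilon$.
\end{lem}

\begin{proof}
We are forced to put $\bar G(X)=G(1_X)$ and $\bar G(h)=G((h,1)\colon1_X\to h)$. For $(h,k)\colon f\to g$ the equality $(h,k)(1,f)=(1,kf)(h,1)$ gives $G(h,k)=\bar G(h)$. Hence $\bar G$ is a functor and $G=\bar G\src$. For natural transformations replace $\C{E}$ by $\C{E}^{[1]}$.

Clearly $\F\subset\cS\cap\cT$. If $\Phi\in\cS\cap\cT$, the first assertion and its dual give functors $\varphi,\psi$ with $\Phi(h,k)=(\varphi(h),\psi(k))$. Put $\alpha_X=\Phi(1_X)$. Applying $\Phi$ to $1_X\to f\leftarrow1_Y$ gives $\psi(f)\alpha_X=\Phi(f)=\alpha_Y\varphi(f)$, so $\Phi=\F(\alpha)$. The last assertion follows by factoring the two components of a natural transformation in the same way.
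\end{proof}

\begin{exm}\label{small}
If $u$ is the arrow $0\to1$, then $\F[1]$ is the poset $1_0\to u\leftarrow1_1$. The endofunctor which fixes $1_0$ and $u$ and sends $1_1$ to $1_0$ lies in $\cS$ but not in $\cT$. Thus $\F\neq\cS$, and dually $\F\neq\cT$. The automorphism exchanging $1_0$ and $1_1$ lies in neither class.
\end{exm}

A functor $\varphi\colon I_n\times\C{B}\to\C{C}$ has a \emph{standard chain} $\Sigma_\varphi\colon[n]\times\F\C{B}\to\F\C{C}$, given by
$$\Sigma_\varphi(i,f)=\varphi(i\to0,f),\qquad\Sigma_\varphi(i\leq j,(h,k))=\bigl(\varphi(j\to i,h),\varphi(1_0,k)\bigr).$$
Each $\Sigma_\varphi(i,-)$ belongs to $\F$. The next lemma is the source of all our higher homotopies.

\begin{lem}\label{key}
Let $\Phi\colon[n]\times\F\C{B}\to\F\C{C}$ be a functor with $\Phi(i,-)\in\cS$ for all $i$. There is a unique pair formed by a functor $\varphi\colon I_n\times\C{B}\to\C{C}$ and a source-fixing transformation $\theta\colon\Sigma_\varphi\Rightarrow\Phi$.
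\end{lem}

\begin{proof}
Such a pair must satisfy $\src\Phi=\src\Sigma_\varphi=\varphi^\op(1\times\src)$. By Lemma \ref{factor} exactly one $\varphi$ does so.

Put $\tau=\tgt\Phi$. For $f\colon X\to Y$ let $\mu_{i,f}=(0\leq i,(f,1))\colon(0,1_Y)\to(i,f)$. Since $\Sigma_\varphi(0,1_Y)$ is an identity, we must have $\theta_{0,1_Y}=(1,\Phi(0,1_Y))$. Naturality along $\mu_{i,f}$ then forces
\begin{equation}\label{theta}
\theta_{i,f}=\bigl(1,\;\tau(\mu_{i,f})\,\Phi(0,1_Y)\bigr).
\end{equation}
This is a morphism $\Sigma_\varphi(i,f)\to\Phi(i,f)$, because $\Phi(\mu_{i,f})=(\Sigma_\varphi(i,f),\tau(\mu_{i,f}))$ is a morphism $\Phi(0,1_Y)\to\Phi(i,f)$.

It remains to check naturality along $\mu=(i\leq j,(h,k))\colon(i,f)\to(j,g)$, where $k\colon Y\to Z$. First components agree by the choice of $\varphi$. For second components we need
$$\tau(\mu\mu_{i,f})\,\Phi(0,1_Y)=\tau(\mu_{j,g})\,\Phi(0,1_Z)\,\varphi(1_0,k).$$
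Consider $\nu=(1_0,(1,k))\colon(0,1_Y)\to(0,k)$ and $\mu'=(0\leq j,(fh,1))\colon(0,k)\to(j,g)$. Then $\mu\mu_{i,f}=\mu'\nu$ and $\mu_{j,g}=\mu'\mu_{0,k}$. Applying $\Phi$ to $\nu$ and $\mu_{0,k}$ gives
$$\tau(\nu)\,\Phi(0,1_Y)=\Phi(0,k)=\tau(\mu_{0,k})\,\Phi(0,1_Z)\,\varphi(1_0,k).$$
So both sides of the required equation are $\tau(\mu')\Phi(0,k)$.
\end{proof}

\section{Natural systems and the Baues-Wirsching complex}

\begin{defn}
For an admissible class $\K$, the $2$-category $\Nat_\K$ has
\begin{itemize}
\item[] \textit{objects:} pairs $(\C{C},D)$ with $\C{C}$ small and $D\colon\F\C{C}\to\Ab$;

\smallskip

\item[] \textit{$1$-morphisms:} $(\Phi,t)\colon(\C{C},D)\to(\C{B},E)$, with $\Phi\colon\F\C{B}\to\F\C{C}$ in $\K$ and $t\colon D\Phi\Rightarrow E$, composed by $(\Psi,s)(\Phi,t)=(\Phi\Psi,s\circ t\Psi)$;

\smallskip

\item[] \textit{$2$-morphisms:} $\eta\colon(\Phi,t)\Rightarrow(\Phi',t')$, where $\eta\colon\Phi\Rightarrow\Phi'$ satisfies $t=t'\circ D\eta$.
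\end{itemize}
The category $\Nat$ consists of the $1$-morphisms $(\F(\varphi),t)$, which we write $(\varphi,t)$.
\end{defn}

By Lemma \ref{factor}, $\Nat_\F$ is the $2$-category of \cite{Mur}. We identify an abelian group $A$ with the pair $(I_0,A)$. For every admissible $\K$ we then have
\begin{equation}\label{points}
\Nat_\K((\C{C},D),A)=D/A.
\end{equation}

The \emph{Baues-Wirsching complex} $F^*(\C{C},D)$ is the complex, with $d=\sum(-1)^id^i$, of the cosimplicial abelian group
$$F^n(\C{C},D)=\prod_{\sigma\colon I_n\to\C{C}}D(|\sigma|).$$
An operator $\nu\colon[m]\to[n]$ sends $c$ to the cochain whose value at $\sigma$ is the image of $c(\sigma\nu)$ under the evident morphism $|\sigma\nu|\to|\sigma|$ of $\F\C{C}$. This is a functor on $\Nat$, with $F^*(\varphi,t)(c)(\sigma)=t_{|\sigma|}c(\varphi\sigma)$.

\begin{rem}\label{dual}
The isomorphism $\F(\C{C}^\op)\cong\F\C{C}$, $(h,k)\mapsto(k,h)$, gives an involution $(\C{C},D)\mapsto(\C{C}^\op,D)$. It preserves $\Nat$ and $\Nat_\F$ and exchanges $\Nat_\cS$ with $\Nat_\cT$. Reversing simplices, with sign $(-1)^{n(n+1)/2}$ in degree $n$, is an isomorphism $F^*(\C{C}^\op,D)\cong F^*(\C{C},D)$ natural on $\Nat$.
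\end{rem}

For $\sY=(\C{B},E)$ put $\sY^n=(I_n\times\C{B},E\F(\mathrm{pr}))$, where $\mathrm{pr}$ is the projection. These pairs form a simplicial object of $\Nat$. We define a simplicial category $\Nat_\Delta$, with underlying category $\Nat$, by
$$\Nat_\Delta(\sX,\sY)_n=\Nat(\sX,\sY^n).$$
The composite of $u\colon\sX\to\sY^n$ and $v\colon\sY\to\sZ^n$ is $\sX\to\sY^n\to(\sZ^n)^n\to\sZ^n$, the last arrow being restriction to the diagonal of $I_n\times I_n$. Two morphisms of $\Nat$ are \emph{homotopic} if they lie in the same component of this mapping space.

\begin{prop}\label{rho}
There is a simplicial functor $\rho\colon\Nat_\cS\to\Nat_\Delta$ which is the identity on $\Nat$. For every admissible $\K\subset\cS$ its restriction to $\Nat_\K$ is a weak equivalence on mapping spaces.
\end{prop}

\begin{proof}
Let $\C{H}=\Nat_\K(\sX,\sY)$, and let $\C{H}_n$ be the category of functors $[n]\to\C{H}$ and source-fixing transformations. An object of $\C{H}_n$ amounts to a functor $\Phi\colon[n]\times\F\C{B}\to\F\C{C}$ with all $\Phi(i,-)$ in $\K$, together with a transformation $t\colon D\Phi(n,-)\Rightarrow E$. Call it standard if $\Phi$ is a standard chain. By Lemma \ref{key} each object receives exactly one morphism with standard source, namely
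$$\theta\colon(\Sigma_\varphi,\,t\circ D\theta_{n,-})\longrightarrow(\Phi,t).$$
Hence each component of $\C{H}_n$ contains exactly one standard object, and that object is initial in the component.

The category $\F I_n$ has the terminal object $n\to0$. Therefore restriction to $\{n\to0\}\times\F\C{B}$ is a bijection from transformations $D\F(\varphi)\Rightarrow E\F(\mathrm{pr})$ to transformations $D\Sigma_\varphi(n,-)\Rightarrow E$. We obtain bijections
$$\Nat(\sX,\sY^n)\cong\{\text{standard objects of }\C{H}_n\}\cong\pi_0\C{H}_n.$$
Their composite commutes with each operator $\nu\colon[m]\to[n]$. Indeed, the morphisms $(1,\varphi(\nu(0)\to0,1))$ form a source-fixing transformation $\Sigma_{\varphi(\nu\times1)}\Rightarrow\Sigma_\varphi(\nu\times1)$, which respects coefficients by naturality on $\F I_n$. We define $\rho$ to be the projection $N_n\C{H}\to\pi_0\C{H}_n$.

Since the functors involved lie in $\cS$, horizontal composites of source-fixing transformations are source-fixing. So composition passes to the sets $\pi_0\C{H}_n$. It agrees there with composition in $\Nat_\Delta$, because
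$$\Sigma_\varphi(i,\Sigma_\psi(i,f))=\Sigma_\chi(i,f),\qquad\text{where }\chi(i,X)=\varphi(i,\psi(i,X)),$$
and the coefficient maps at $n\to0$ compose in the same way on both sides. Thus $\rho$ is a simplicial functor.

For the last assertion we argue as in Waldhausen's swallowing lemma \cite[Lemma 1.6.5]{Wal}, with the bisimplicial set $B_{n,k}=N_k\C{H}_n$. For fixed $k$ it is the nerve of the full subcategory of $\C{H}^{[k]}$ on the chains of source-fixing $2$-morphisms. The inclusion of $\C{H}$ as the constant chains is left adjoint to evaluation at $0$, so $N\C{H}\to\operatorname{diag}B$ is a weak equivalence. For fixed $n$ the components of $\C{H}_n$ are contractible, so $\operatorname{diag}B\to\pi_0\C{H}_\bullet$ is a weak equivalence. The composite is $\rho$.
\end{proof}

We write $P_\sX\colon\Ab\to\C{sSet}$ for the functor $A\mapsto\Nat_\Delta(\sX,A)$, so that
\begin{equation}\label{P}
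P_\sX(A)_n=\coprod_{\sigma\colon I_n\to\C{C}}\Hom(D(|\sigma|),A).
\end{equation}
Call $Q\colon\Ab\to\C{sSet}$ \emph{free} if each $Q_n$ is a small coproduct of representable functors. The natural maps of sets $Q(A)_n\to A$ then form a cosimplicial abelian group $Q^\vee$. By the Yoneda lemma,
\begin{equation}\label{yoneda}
P_\sX^\vee=F^*(\sX).
\end{equation}

\begin{lem}\label{ff}
The functor $P\colon\Nat^\op\to\Fun(\Ab,\C{sSet})$ is fully faithful, and $P_{\sY^n}=\Delta^n\times P_\sY$.
\end{lem}

\begin{proof}
By \eqref{P}, a map $P_\sY\to P_\sX$ assigns to each $\sigma\colon I_n\to\C{B}$ a simplex $\varphi(\sigma)\colon I_n\to\C{C}$ and a homomorphism $t_\sigma\colon D(|\varphi(\sigma)|)\to E(|\sigma|)$, compatibly with simplicial operators. As the nerve is fully faithful, $\varphi$ is a functor. Compatibility with the long edge gives $t_\sigma=t_{|\sigma|}$. Compatibility with the middle edge of the $3$-simplex $(k,f,h)$ is naturality of $t$ along $(h,k)$. So the map comes from a unique morphism $(\varphi,t)$. The second assertion is immediate from \eqref{P}.
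\end{proof}

\section{The Baues-Wirsching complex as a dg functor}

We can now determine exactly where the complex is strictly functorial. An extension is required to agree with the given functor on the objects and morphisms of $\Nat$.

\begin{thm}\label{strict}
For an admissible class $\K$ the following conditions are equivalent:
\begin{enumerate}
\item $\K\subset\cS$ or $\K\subset\cT$;
\item $F^*$ extends to a dg functor $\Nat_\K\to\C{Cochain}_{\mathrm{dg}}$;
\item $F^*$ extends to a $2$-functor $\Nat_\K\to\C{Cochain}_2$;
\item $F^0\colon\Nat\to\Ab$ extends to the underlying category of $\Nat_\K$.
\end{enumerate}
On $\Nat_\cS$ a dg extension is given by \eqref{formula} below. It induces on $\Nat_\F$ the $2$-functor of \cite[Theorem 5.1]{Mur}.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. By Remark \ref{dual} and Proposition \ref{rho} it suffices to construct a dg extension to $\Nat_\Delta$. An $n$-chain $x$ of $\Nat_\Delta(\sX,\sY)$ defines homomorphisms, natural in $A$,
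$$g_x\colon\Z P_\sY(A)_m\longrightarrow\Z P_\sX(A)_{m+n},\qquad g_x(p)=(-1)^{nm}\,p\cdot x.$$
The Leibniz rule and associativity give
$$\partial g_x=g_{\partial x}+(-1)^ng_x\partial,\qquad g_xg_y=(-1)^{nn'}g_{y\cdot x}$$
for every $n'$-chain $y$ of $\Nat_\Delta(\sY,\sZ)$. By \eqref{yoneda}, a cochain $c\in F^k(\sX)$ is a natural homomorphism $\Z P_\sX(A)_k\to A$, and $dc=c\partial$. Put
$$F^*(x)(c)=\epsilon_n\,c\,g_x,\qquad\epsilon_n=(-1)^{n(n-1)/2}.$$
Since $\epsilon_{n-1}=(-1)^{n-1}\epsilon_n$ and $\epsilon_{n+n'}=(-1)^{nn'}\epsilon_n\epsilon_{n'}$, we get
$$dF^*(x)-(-1)^nF^*(x)d=F^*(\partial x),\qquad F^*(y)F^*(x)=F^*(y\cdot x).$$
On vertices this is the usual $F^*$, so it is a dg extension.

To make it explicit, let $x=(\Phi,t)$ be an $n$-simplex of $N\Nat_\cS(\sX,\sY)$, and let $(\varphi,\theta)$ be as in Lemma \ref{key}. For $c\in F^{n+m}(\sX)$ and $\sigma\colon I_m\to\C{B}$, expanding the shuffle product gives
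\begin{equation}\label{formula}
F^*(x)(c)(\sigma)=(-1)^{n(n-1)/2}\;t_{|\sigma|}\,D(\theta_{n,|\sigma|})\sum_w\sgn(w)\,c\bigl(\varphi(1\times\sigma)w\bigr).
\end{equation}
Here $w\colon I_{n+m}\to I_n\times I_m$ runs over the lattice paths from $(0,0)$ to $(n,m)$. Its sign is $-1$ to the number of pairs of steps in which a step in $I_m$ precedes a step in $I_n$.

For $x=(\F(\alpha),t)$, formula \eqref{theta} gives $\theta=\F(1,\alpha)$. For a $2$-morphism $\F(\varepsilon,\gamma)$ with source $\F(\alpha)$ it gives $\theta_{1,-}=\F(1,\gamma\alpha)$, and the sum inserts a component of $\varepsilon$ after the $i$th arrow of $\sigma$ with sign $(-1)^i$. These are the cochain map $F^*(\alpha,t)$ and the homotopy $h_{(\varepsilon,\gamma)}$ of \cite{Mur}.

\smallskip

$(2)\Rightarrow(3)$. Vertices give cochain maps and $1$-simplices give homotopies. The $2$-simplices show that vertical composites, and hence identities, are preserved modulo boundaries. Whiskering is the product with a vertex, so it is preserved. Therefore horizontal composites are preserved too.

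\smallskip

$(3)\Rightarrow(4)$ is clear.

\smallskip

$(4)\Rightarrow(1)$. Let $G$ be an extension of $F^0$. A morphism $f\colon X\to Y$ of $\C{C}$ is a natural transformation between functors $I_0\to\C{C}$, so it defines
$$e_f=G(\F(f),1)\colon F^0(\C{C},D)\longrightarrow D(f).$$
As $G$ extends $F^0$, we have $e_{1_X}(c)=c(X)$. For $(\Phi,t)\colon(\C{C},D)\to(\C{B},E)$ in $\Nat_\K$ and $f$ in $\C{B}$, functoriality gives
\begin{equation}\label{enat}
e_f\,G(\Phi,t)=t_f\,e_{\Phi(f)}.
\end{equation}

In particular, for the arrow $u$ of $[1]$, the homomorphism $e_u\colon D(1_0)\oplus D(1_1)\to D(u)$ is natural in $D$. The functor $D\mapsto D(1_i)$ is represented by $\Z\F[1](1_i,-)$, whose value at $u$ is $\Z$. So $e_u$ is an integral combination of the two structure maps. Applying \eqref{enat} to the functor $[1]\to\C{C}$ given by $f$, we find integers $a,b$, independent of $\C{C}$, $D$ and $f$, with
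$$e_f(c)=a\,D(1,f)c(X)+b\,D(f,1)c(Y).$$
Taking $f$ to be an identity gives $a+b=1$.

Let $\beta$ be the transformation from the constant functor at $0$ to the identity of $[1]$. Then $\F(\beta)$ fixes $1_0$ and $u$ and sends $1_1$ to $u$. Take constant coefficients $\Z$, the cochain $c=(0,1)$, and $c'=G(\F(\beta),1)(c)$. Equation \eqref{enat} at $1_0$ and $1_1$ gives $c'=(0,b)$, and at $u$ it gives $b^2=b$. Hence $(a,b)$ is $(1,0)$ or $(0,1)$.

Suppose that $(a,b)=(1,0)$. Let $\Phi\colon\F\C{B}\to\F\C{C}$ be in $\K$ and let $f\colon X\to Y$ be in $\C{B}$. Write $(h,k)$ for the image under $\Phi$ of $(1,f)\colon1_X\to f$, with $h\colon Z'\to Z$. Applying \eqref{enat} to $(\Phi,1)\colon(\C{C},D)\to(\C{B},D\Phi)$ at $f$ and at $1_X$, we obtain
$$D(1,\Phi(f))\,c(Z')=D(h,k\Phi(1_X))\,c(Z)$$
for all $D$ and $c$. Take $D=\Z\F\C{C}(1_Z,-)$, let $c(Z)$ be the identity of $1_Z$, and let $c$ vanish on the other objects. The right side is the basis element $(h,k\Phi(1_X))$. As it is non-zero, $Z'=Z$, and the left side is the basis element $(1,\Phi(f))$. So $h=1$.

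Finally, any source-fixing morphism $(1,g)\colon f\to gf$ satisfies $(1,g)(1,f)=(1,gf)$, so its image is source-fixing too. Thus $\K\subset\cS$. Dually, $(a,b)=(0,1)$ implies $\K\subset\cT$.
\end{proof}

\begin{exm}
The dg functor carries information in arbitrarily high degrees. Let $\C{C}$ be a finite category with constant coefficients $\Z$. The $1$-morphisms $(\C{C},\Z)\to\Z$ with $t=1$ form a copy of $\F\C{C}$. By \eqref{formula}, a simplex $x$ of $N\F\C{C}$ acts, up to sign, by evaluation at $\src(x)$. The functor $\src$ is a weak equivalence, being an opfibration whose fibres have initial objects. So we get isomorphisms
$$H_n(\F\C{C})\xrightarrow{\;\cong\;}H_n\Hom(F^*(\C{C},\Z),\Z)\cong H_n(\C{C}).$$
For $\C{C}=\Z/2$ these groups are non-zero for all odd $n$. The truncation $\C{Cochain}_2$ retains only $n\leq1$.
\end{exm}

\begin{rem}
Formula \eqref{formula} defines a dg functor for coefficients in any additive category with products, since the required identities can be checked after applying the functors $\Hom(A,-)$. Coefficients in $\Ab^\op$ give the corresponding statement for the homology of \cite{PW,GNT}, whose $2$-categorical form was anticipated in the introduction of \cite{Mur}.
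\end{rem}

\section{Localization and cohomology}

In this section we compute three Dwyer-Kan localizations of $\Nat$, at increasingly large classes of morphisms.

\begin{defn}
Let $\varphi\colon\C{C}\to\C{B}$ be left adjoint to $\psi$, with $\varphi\psi=1$, identity counit, and unit $\alpha$. A natural system $D$ on $\C{C}$ is \emph{local} if $D\F(1,\alpha)\colon D\Rightarrow D\F(\alpha)$ is invertible. In that case we call $(\psi,1)\colon(\C{C},D)\to(\C{B},D\F(\psi))$ a \emph{localization morphism}. \emph{Colocalization morphisms} are defined dually, by Remark \ref{dual}.
\end{defn}

This is the form of locality used in the proof of \cite[Theorem 6.5]{Mur}, which says that localization morphisms induce isomorphisms in cohomology.

\begin{thm}\label{loc1}
Let $\K$ be an admissible class contained in $\cS$ or in $\cT$, for instance $\K=\F$. The inclusion $\Nat\to\Nat_\K$ is the Dwyer-Kan localization at each of the following classes:
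\begin{enumerate}
\item the degeneracies $\sY\to\sY^1$;
\item the localization morphisms;
\item the colocalization morphisms.
\end{enumerate}
Thus a functor from $\Nat$ to an $\infty$-category extends to $\Nat_\F$ if and only if it satisfies the localization theorem, and then its space of extensions is contractible.
\end{thm}

\begin{proof}
By duality and Proposition \ref{rho} we may replace $\Nat_\K$ by $\Nat_\Delta$.

We first recall from \cite{Mur} why a localization morphism is a homotopy equivalence. Let $s$ be the inverse of $D\F(1,\alpha)$ and put $t=s\circ D\F(\alpha,1)\colon D\F(\psi\varphi)\Rightarrow D$. Since $\alpha\psi=1$ we have $(\psi,1)(\varphi,t)=1$. The $2$-morphisms $\F(1,\alpha)$ and $\F(\alpha,1)$ give
$$1\Longrightarrow(\F(\alpha),s)\Longleftarrow(\psi\varphi,t)=(\varphi,t)(\psi,1).$$
The case of colocalizations is dual.

The degeneracy $\sY\to\sY^n$ has a retraction in class (2) and another in class (3), given by the terminal and initial objects of $I_n$. So it is a homotopy equivalence, and a functor inverting (2) or (3) inverts (1). It is therefore enough to treat (1).

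Let $\mathcal L$ be the localization of $\Nat$ at (1). We have an essentially surjective functor $\mathcal L\to\Nat_\Delta$. The two faces $\sY^1\to\sY$ become equal in the homotopy category of $\mathcal L$. Hence all homotopy equivalences, including the maps $\sY\to\sY^n$, are inverted in $\mathcal L$.

Presheaves of spaces on $\mathcal L$ form a reflective subcategory of presheaves on $\Nat$, and the reflection of $\Nat(-,\sY)$ is $\mathcal L(-,\sY)$. The map
$$\Nat(-,\sY)\longrightarrow\colim_{[n]\in\Delta^\op}\Nat(-,\sY^n)\simeq\Nat_\Delta(-,\sY)$$
is a colimit of maps inverted by the reflection, and its target inverts (1). Therefore $\mathcal L(-,\sY)\to\Nat_\Delta(-,\sY)$ is an equivalence.
\end{proof}

We now drop the assumption that the localization has an adjoint.

\begin{defn}
A \emph{refinement} is a morphism $(\pi,1)\colon(\C{C},D)\to(\C{B},D\F(\pi))$ in which $\pi\colon\C{B}\to\C{C}$ is a Dwyer-Kan localization. A morphism $\sX\to\sY$ of $\Nat$ is a \emph{universal equivalence} if $P_\sY\to P_\sX$ is an objectwise weak equivalence.
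\end{defn}

A free functor is the homotopy colimit of its levels, so $P$ defines a functor $\Nat\to\hAb$.

\begin{thm}\label{loc2}
The functor $P\colon\Nat\to\hAb$ is the Dwyer-Kan localization at the refinements.
\end{thm}

The proof uses two constructions. A diagram $T\colon\C{J}\to\Ab$ defines a pair
$$\dia{T}=(\C{J}^\op,T\src),\qquad\text{with}\quad P_{\dia{T}}(A)=N(T/A).$$
For $\sX=(\C{C},D)$ we may regard $D$ as a diagram on $\F\C{C}$. By \eqref{points} and Lemma \ref{ff}, the maps $\rho\colon N(D/A)\to P_\sX(A)$ define a natural universal equivalence
$$\lambda_\sX\colon\sX\longrightarrow\dia{D}.$$
Its underlying functor $(\F\C{C})^\op\to\C{C}$ is the source. By \eqref{theta}, its coefficient map at $(h,k)\colon f\to g$ is $D(1,kf)\colon D(h)\to D(g)$.

Next let $Q$ be free, with $Q_n=\coprod_{x\in K_n}\Hom(A_x,-)$. The sets $K_n$ form a simplicial set, and $x\mapsto A_x$ is a diagram on $\Delta/K$. Let $RQ$ be the associated pair. Then $P_{RQ}(A)=N(\Delta/Q(A))$. So $R$ is a contravariant functor from free functors to $\Nat$, and (2.C) gives a natural weak equivalence
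$$\ell_Q\colon P_{RQ}\longrightarrow Q.$$

\begin{lem}\label{refine}
Refinements are universal equivalences.
\end{lem}

\begin{proof}
This is a familiar cofinality argument; compare \cite{HNP}. For objects $X,Y$ of $\C{C}$, the category $\coprod_{f\colon X\to Y}\F(\pi)/f$ is the category of elements of the presheaf
$$(Z\to Z')\longmapsto\C{C}(X,\pi Z)\times\C{C}(\pi Z',Y)$$
on $\F\C{B}$. Its nerve is the homotopy coend which computes $(\pi_!\pi^*\C{C}(X,-))(Y)$. As $\pi^*$ is fully faithful on space-valued functors, the counit to $\C{C}(X,Y)$ is an equivalence. So each $\F(\pi)/f$ is weakly contractible. These are the comma categories of $D\F(\pi)/A\to D/A$, which is therefore a weak equivalence by Quillen's Theorem A \cite{Qui}. Now use Proposition \ref{rho}.
\end{proof}

\begin{lem}\label{generate}
A functor $G$ on $\Nat$ which inverts refinements inverts all universal equivalences.
\end{lem}

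\begin{proof}
Passing to the homotopy category, we may assume that the target is an ordinary category. By Lemma \ref{refine} we may replace $G$ by the pair $(G,P)$, so that every morphism inverted by $G$ is a universal equivalence. The degeneracies $\sY\to\sY^1$ are refinements by (2.A). By Theorem \ref{loc1}, $G$ therefore identifies homotopic morphisms and inverts localization morphisms.

\smallskip

\textit{Step 1. If $u\colon\dia{T}\to\sY$ is a universal equivalence, then $G(vu)$ is invertible for some $v$.}

We use cocycles in the manner of Jardine \cite{Jar}. Let $K\colon\C{J}\to\C{sSet}$ have weakly contractible values, and let $p_K\colon\C{J}_K\to\C{J}$ be the Grothendieck construction of $j\mapsto\Delta/K(j)$. By (2.A) it gives a refinement $r_K\colon\dia{T}\to\dia{Tp_K}$. A natural transformation $\kappa\colon K\Rightarrow P_\sZ T$ gives functors
$$Tp_K/A\longrightarrow\Delta/P_\sZ(A),\qquad(j,x,a)\longmapsto a_*\kappa_j(x).$$
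Composing their nerves with the last vertex map and using Lemma \ref{ff}, we get a morphism $v_\kappa\colon\sZ\to\dia{Tp_K}$. Put
$$[\kappa]=G(r_K)^{-1}G(v_\kappa).$$
A map $\nu\colon K'\Rightarrow K$ between such diagrams induces $\bar\nu\colon\dia{Tp_K}\to\dia{Tp_{K'}}$, with $r_{K'}=\bar\nu r_K$ and $v_{\kappa\nu}=\bar\nu v_\kappa$. Hence $[\kappa\nu]=[\kappa]$.

Take $K_0(j)=N(\C{J}/j)$, with the evident map $\kappa_0$ to $N(T/T(j))=P_{\dia{T}}(T(j))$. An object of $Tp_{K_0}/A$ is a chain $j_0\to\cdots\to j_n\to j$ with a homomorphism $a\colon T(j)\to A$. The maps $P(v_{\kappa_0})$ and $P(r_{K_0})$ are the nerves of the functors to $T/A$ which send it to $T(j_n)\to T(j)\to A$ and to $a$, respectively. The arrows $j_n\to j$ form a natural transformation between them, compatible with changes of $A$. By Lemma \ref{ff}, $v_{\kappa_0}$ is homotopic to $r_{K_0}$. Thus $[\kappa_0]=1$.

Factor $\kappa_0$ as an objectwise weak equivalence $K_0\Rightarrow K_1$ followed by an objectwise Kan fibration $\kappa_1$. Let $\kappa_2\colon K_2\Rightarrow P_\sY T$ be the pullback of $\kappa_1$ along $P(u)$. Since simplicial sets are right proper, $K_2$ has weakly contractible values. Now
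$$[\kappa_2]G(u)=[P(u)\kappa_2]=[\kappa_1]=[\kappa_0]=1,$$
so we can take $v=v_{\kappa_2}$.

\smallskip

\textit{Step 2. For every $\sX=(\C{C},D)$, the morphism $G(v\lambda_\sX)$ is invertible for some $v$.}

Let $\omega\colon\ev_0\Rightarrow\ev_1$ be the tautological transformation on the arrow category $\C{C}^{[1]}$, and put $D'=D\F(\omega)$. The functor $\ev_1$ is left adjoint to $\psi\colon X\mapsto1_X$, and $D'$ is local for this adjunction. The morphism
$$e=(\ev_0,D\F(1,\omega))\colon\sX\longrightarrow(\C{C}^{[1]},D')$$
is a section of the localization morphism $(\psi,1)$. So $G(e)$ is invertible.

Let $\C{B}$ be the category with
\begin{itemize}
\item[] \textit{objects:} composable pairs $X\xrightarrow{f}Y\xrightarrow{g}Z$ in $\C{C}$;
\item[] \textit{morphisms:} $(a,m,b)\colon(f,g)\to(f',g')$, where $a\colon X\to X'$, $m\colon Y'\to Y$ and $b\colon Z\to Z'$ satisfy $f=mf'a$ and $g'=bgm$.
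\end{itemize}
Define $\pi\colon\C{B}\to\C{C}^{[1]}$ by $\pi(f,g)=gf$ and $\pi(a,m,b)=(a,b)$. Both categories are opfibred over $\C{C}$ by means of $Z$, with cocartesian arrows $(1,1,b)$ and $(1,b)$. On the fibres over $Z$, the functor $\pi$ is a fibration over $\C{C}/Z$ with cartesian arrows $(a,1,1)$. Its fibre over $k\colon X\to Z$ has the terminal object $(1_X,k)$. Two applications of (2.A) show that $\pi$ is a Dwyer-Kan localization. Hence $G((\pi,1)e)$ is invertible.

Define $\chi\colon\C{B}\to(\F\C{C})^\op$ by $\chi(f,g)=f$, sending $(a,m,b)$ to the opposite of $(a,m)\colon f'\to f$. Put
$$s_{(a,m,b)}=D(1,bg)\colon D(f)\longrightarrow D(bgf).$$
These maps are natural on $\F\C{B}$. Indeed, precompose $(a,m,b)$ with $(a_0,m_0,b_0)\colon(f_0,g_0)\to(f,g)$ and postcompose it with $(a',m',b')$. Since $g=b_0g_0m_0$, both paths in the naturality square equal $D(a_0,b'bg)$. We obtain
$$v=(\chi,s)\colon\dia{D}\longrightarrow(\C{B},D'\F(\pi)).$$
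The composite $v\lambda_\sX$ has underlying functor $\ev_0\pi$, and its coefficient map at $(a,m,b)$ is $D(1,bg)D(1,mf')=D(1,g'f')$. Thus $v\lambda_\sX=(\pi,1)e$, which proves Step 2.

\smallskip

\textit{Step 3.} Suppose that $u\colon\sX\to\dia{T}$ is a universal equivalence and $G(vu)$ is invertible. Then $v$ is a universal equivalence with source $\dia{T}$, so $G(v)$ is a split monomorphism by Step 1. It is also a split epimorphism. Hence $G(v)$ and $G(u)$ are invertible.

By Step 2 this applies to every $\lambda_\sX$. By Step 1 it applies to every universal equivalence $\dia{T'}\to\dia{T}$. The lemma now follows from the naturality of $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc2}]
By Lemmas \ref{refine} and \ref{generate} we may localize at the universal equivalences instead. By Lemma \ref{ff}, $\ell_{P_\sX}$ comes from a natural universal equivalence $\sX\to RP_\sX$. So (2.B), applied to $P$ and $R$, identifies the localization of $\Nat^\op$ with that of the category of free functors at the objectwise weak equivalences.

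Let $\C{A}\subset\Ab$ be a small full subcategory. Restriction identifies the free functors whose summands are represented in $\C{A}$ with the free functors on $\C{A}$. Such a functor is the homotopy left Kan extension of its restriction, so the two notions of weak equivalence agree. The small object argument gives a functorial free replacement in $\Fun(\C{A},\C{sSet})$. By (2.B) and (2.D), the localization of these free functors is therefore $\Fun(\C{A},\C{Spc})$.

Left Kan extension embeds this $\infty$-category fully in $\hAb^\op$, and $\hAb^\op$ is the filtered union of the images. Since localization commutes with filtered colimits, the theorem follows.
\end{proof}

\begin{lem}\label{projective}
A weak equivalence $Q\to Q'$ of free functors induces a cochain homotopy equivalence $Q'^\vee\to Q^\vee$.
\end{lem}

\begin{proof}
The map $\Z Q\to\Z Q'$ is a quasi-isomorphism between non-negative chain complexes of projective objects of $\Fun(\Ab,\Ab)$, hence a homotopy equivalence. Apply $\Hom(-,1_\Ab)$.
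\end{proof}

With \eqref{yoneda}, Lemma \ref{refine} and Theorem \ref{loc2}, this gives the following sharpening of \cite[Corollary 5.3]{Mur}.

\begin{cor}\label{through}
The functor $F^*\colon\Nat\to\C{Cochain}_\infty$ inverts refinements. It factors through $\hAb$, uniquely up to a contractible choice.
\end{cor}

\begin{exm}
The category $\hAb$ identifies strictly more morphisms than $\Nat_\F$. Let $\C{C}$ be the poset with two minimal elements, each below two maximal elements. Let $\varphi$ exchange the elements of both pairs, and take constant coefficients $\Z$. The identity of $\C{C}$ is comparable with no other endofunctor, so $(\varphi,1)$ is not homotopic to the identity. However $P_{(\C{C},\Z)}=N\C{C}^\op\times\Hom(\Z,-)$, and $\varphi$ acts on the circle $N\C{C}^\op$ as a rotation. So the two morphisms agree in the homotopy category of $\hAb$.
\end{exm}

Let $\mathcal D^{\geq0}(\Z)$ be the Dwyer-Kan localization of non-negative cochain complexes at the quasi-isomorphisms.

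\begin{thm}\label{loc3}
The functor $F^*\colon\Nat\to\mathcal D^{\geq0}(\Z)$ is the Dwyer-Kan localization at the morphisms inducing isomorphisms in cohomology.
\end{thm}

\begin{proof}
By the Dold-Kan correspondence we may use cosimplicial abelian groups in place of complexes. For such an object $A^\bullet$, the functor $Q_A=\Hom(A^\bullet,-)$ is free and $Q_A^\vee=A^\bullet$. By Lemma \ref{projective}, $\ell^\vee\colon A^\bullet\to F^*(RQ_A)$ is a natural quasi-isomorphism.

The projections $F^n(\sX)\to D(|\sigma|)$ define a natural map $P_\sX\to Q_{F^*(\sX)}$ which induces the identity under $(-)^\vee$. By Lemma \ref{projective} and the naturality of $\ell$, both arrows in
$$RQ_{F^*(\sX)}\longrightarrow RP_\sX\longleftarrow\sX$$
induce isomorphisms in cohomology. Now apply (2.B) to $F^*$ and $A^\bullet\mapsto RQ_A$.
\end{proof}

\section{The Baues-Wirsching complex as an $\infty$-functor}

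We return to arbitrary admissible classes. The uniqueness theorem depends on only three properties of $F^*$, which also characterize it.

\begin{defn}
Let $\V$ be an $\infty$-category with small limits. A functor $G\colon\Nat\to\V$ is a \emph{cohomology theory} if
\begin{enumerate}
\item it inverts refinements;
\item it takes disjoint unions of categories to products;
\item whenever $\C{C}$ is the union of two cosieves $\C{C}_1$ and $\C{C}_2$, restriction gives an equivalence
$$G(\C{C},D)\simeq G(\C{C}_1,D)\times_{G(\C{C}_1\cap\C{C}_2,D)}G(\C{C}_2,D).$$
\end{enumerate}
Here a cosieve is a full subcategory containing the target of every arrow whose source it contains.
\end{defn}

In the situation of (3), every simplex of $\C{C}$ lies in $\C{C}_1$ or in $\C{C}_2$. So the Mayer-Vietoris sequence of Baues-Wirsching complexes is degreewise split exact. Together with Corollary \ref{through}, this shows that $F^*\colon\Nat\to\C{Cochain}_\infty$ is a cohomology theory.

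\begin{prop}\label{axioms}
The cohomology theories are the functors $\widehat GP$ with $\widehat G\colon\hAb\to\V$ preserving small limits. Consequently, restriction to $\Ab$ is an equivalence from cohomology theories to $\Fun(\Ab,\V)$. In particular $F^*$ is the unique cohomology theory extending the inclusion $\Ab\to\C{Cochain}_\infty$ in degree zero.
\end{prop}

\begin{proof}
By Theorem \ref{loc2}, condition (1) says that $G=\widehat GP$ for an essentially unique $\widehat G$. By \eqref{P}, $P$ takes disjoint unions to coproducts of simplicial functors, and unions of two cosieves to pushouts along monomorphisms. So (2) and (3) hold if $\widehat G$ preserves limits.

Conversely, (2) implies that $\widehat G$ preserves products, because $P$ is essentially surjective. Any span in $\hAb^\op$ comes from $\Fun(\C{A},\C{Spc})$ for a small $\C{A}\subset\Ab$. By the small object argument it is represented by maps $Q_1\leftarrow Q_0\to Q_2$ of free functors which are degreewise inclusions of summands. Their pushout $Q$ is free and is a homotopy pushout. The pair $RQ$ is the union of the cosieves $RQ_1$ and $RQ_2$, with intersection $RQ_0$. By (3) and the natural equivalence $\ell$, the functor $\widehat G$ preserves pullbacks. It thus preserves all small limits.

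The remaining assertions follow from (2.E) and the natural homotopy equivalence $A\to F^*(I_0,A)$.
\end{proof}

\begin{thm}\label{coherent}
For every admissible class $\K$, the space of extensions of $F^*\colon\Nat\to\C{Cochain}_\infty$ to an $\infty$-functor on $\Nat_\K$ is contractible. The same holds for every cohomology theory $G\colon\Nat\to\V$.
\end{thm}

\begin{proof}
By Proposition \ref{rho}, the restricted Yoneda functor $\sX\mapsto N\Nat_\F(\sX,-)|_\Ab$ is an extension $\bar P\colon\Nat_\F\to\hAb$ of $P$. Consider
$$\Nat_\K\longleftarrow\Nat_\F\xrightarrow{\;\bar P\;}\hAb.$$
All three $\infty$-categories contain $\Ab$ as a full subcategory. Both functors induce equivalences on mapping spaces with target in $\Ab$, the first by \eqref{points} and the second by the Yoneda lemma. So for each $\sX$ they induce equivalences between the comma $\infty$-categories $\sX/\Ab$ formed in the three places. These index the limits defining right Kan extensions from $\Ab$.

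Write $G=\widehat GP$ as in Proposition \ref{axioms}. By (2.E), $\widehat G$ is a right Kan extension of its restriction to $\Ab$. Hence so is $G_\F=\widehat G\bar P$. By Theorem \ref{loc1}, restriction from $\Nat_\F$ to $\Nat$ is fully faithful. The space of extensions of $G$ to $\Nat_\K$ is therefore the space of extensions of $G_\F$.

The $\infty$-categories $\Nat_\F$ and $\Nat_\K$ have the same objects. Thus a functor on $\Nat_\K$ is a right Kan extension from $\Ab$ if and only if its restriction to $\Nat_\F$ is. On either $\infty$-category, restriction to $\Ab$ identifies these right Kan extensions with $\Fun(\Ab,\V)$ \cite[4.3.2.15]{HTT}; the required limits exist by (2.E). It follows that the fibre of
$$\Fun(\Nat_\K,\V)\longrightarrow\Fun(\Nat_\F,\V)$$
over $G_\F$ is contractible.
\end{proof}

\begin{exm}
Let $\K$ contain the automorphism of $\F[1]$ in Example \ref{small}; for instance, let $\K$ be the class of all functors. By Theorem \ref{coherent}, $F^*$ has an essentially unique coherent extension to $\Nat_\K$. By Theorem \ref{strict}, no choice of cochain maps on the Baues-Wirsching complexes themselves makes it a strict extension.
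\end{exm}

\end{document}
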